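\documentclass[11pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\rE}{\mathring E}
\newcommand{\CC}{\overline C_2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Invariance of Kontsevich's Characteristic Classes\\ by Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xujia Chen proved that Kontsevich's characteristic classes of a framed smooth bundle of homology spheres are preserved by every fiberwise homeomorphism that lifts to the compactified 2-point configuration space bundle and respects the framing there. We give a short proof that uses neither graphs nor configuration space integrals. Such a homeomorphism is automatically affine near the section at infinity, and ordinary mollification turns it into a fiberwise diffeomorphism. The two bundles are therefore smoothly isomorphic, with homotopic framings, and all their characteristic classes agree. The proof allows any coefficients, any paracompact Hausdorff base, and framings that are only continuous.
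\end{abstract}

\tableofcontents

\section{Introduction}

Kontsevich \cite{Kontsevich} constructed cohomology classes of a space $B$, indexed by graph cocycles, out of three ingredients:
\begin{itemize}
\item a smooth bundle $\pi:E\to B$ of homology spheres;
\item a section $s_\infty$, around which the bundle is trivialized;
\item a framing of the fibers away from $s_\infty$ that is Euclidean near $s_\infty$.
\end{itemize}
Watanabe \cite{Watanabe,WatanabeAdd} found topologically trivial $S^4$-bundles on which these classes do not vanish, so they detect part of the smooth structure. Chen \cite{Chen} traced this to the real blow-up of the diagonal, by proving that the classes can be recovered from the framing and the topology of the compactified 2-point configuration space bundle.

We prove Chen's theorem by showing that these topological data determine the smooth bundle itself, together with the homotopy class of its framing. The construction of the classes then plays no role.

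\subsection{Statement of results}

Let $M$ be a closed oriented smooth manifold of dimension $d\ge2$ with the $R$-homology of $S^d$, where $R=\Z$ or $\R$, and fix $\infty\in M$. A \emph{smooth $(M,\infty)$-bundle} $\pi:E\to B$ has fiber $M$, and its structure group consists of the diffeomorphisms that are the identity near $\infty$. As in \cite{Chen}, it comes with a section $s_\infty$ and a trivialization near $s_\infty$. Put $\rE=E-s_\infty$. All bases are paracompact Hausdorff. A map on a total space is called \emph{smooth} if its derivatives of all orders along the fibers exist and are continuous on the total space. Differentials are always taken along the fibers.

The trivialization, followed by an oriented chart from $(M,\infty)$ to $(\R^d\cup\infty,\infty)$, gives an $\R^d$-valued \emph{end coordinate} $\phi$ on a punctured neighborhood of $s_\infty$. A \emph{framing} consists of such a $\phi$ and a continuous map $F:T^v\rE\to\R^d$ that is a linear isomorphism on each vertical tangent space and equals $d\phi$ near $s_\infty$.\footnote{``Near $s_\infty$'' means on some neighborhood of $s_\infty$ in $E$. The trivialization and the chart enter Kontsevich's classes only through the germ of $\phi$ along $s_\infty$. Taking the chart to be oriented costs nothing: in \cite{Chen} the sphere $S^{d-1}$ is oriented by $M$, so composing $\phi$ and $F$ with a reflection changes neither the classes nor, after adjusting $h_S$, the hypothesis of Theorem \ref{main_thm}.} A \emph{homotopy} of framings is a framing of $\pi\times\id_{[0,1]}$ with end coordinate $\phi$.

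Let $\CC(\pi)\to B$ be the fiberwise Fulton--MacPherson compactification of the space of pairs of distinct points in a fiber of $\rE$, and let $f_-,f_+:\CC(\pi)\to E$ record the two points. A framing induces a map $F:\partial^v\CC(\pi)\to S^{d-1}$ on the fiberwise boundary. We need only the part of $\CC(\pi)$ over $\rE\times_B\rE$, which is the real oriented blow-up of the diagonal. Its boundary is the bundle $ST^v\rE$ of rays $[v]$ in $T^v\rE$, and there $F[v]=[Fv]$.

\begin{thm}[{Chen \cite[Theorem 1.2]{Chen}}]\label{main_thm}
Let $(\pi':E'\to B',F')$ and $(\pi'':E''\to B'',F'')$ be framed smooth $(M,\infty)$-bundles. Suppose that continuous maps
\[
\tilde h:\CC(\pi')\to\CC(\pi''),\qquad h:E'\to E'',\qquad h_B:B'\to B''
\]
and a homeomorphism $h_S$ of $S^{d-1}$ satisfy
\[
\pi''h=h_B\pi',\qquad hs'_\infty=s''_\infty h_B,\qquad f''_\pm\tilde h=hf'_\pm,\qquad
F''\tilde h=h_SF'\ \text{ on }\partial^v\CC(\pi'),
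\]
and that $h$ and $\tilde h$ are orientation-preserving homeomorphisms on each fiber. Then $h_B^*$ takes Kontsevich's classes of $(\pi'',F'')$ to those of $(\pi',F')$.
\end{thm}

By a \emph{smooth bundle map} we mean a smooth map $G:E'\to E''$, covering some $G_B:B'\to B''$, that is a diffeomorphism on each fiber and satisfies $\phi''G=\phi'$ near $s'_\infty$. Our result is the following.

\begin{thm}\label{smooth_thm}
Under the hypotheses of Theorem \ref{main_thm}, there is a smooth bundle map $G:E'\to E''$ covering $h_B$ such that $G^*F''$ is homotopic to $F'$.
\end{thm}

A \emph{characteristic class} of framed smooth bundles is a rule $K(\pi,F)\in H^*(B;R)$ such that
\begin{equation}\label{natural_eqn}
K(\pi',G^*F'')=G_B^*K(\pi'',F'')\qquad\text{for every smooth bundle map }G.
\end{equation}
This defining property is all we use about Kontsevich's classes. It is built into their construction, because a smooth bundle map identifies the compactified configuration spaces of corresponding fibers, with their forgetful maps and framing data. We take the classes as given, either in the original real version (\cite{Kontsevich}, \cite[\S2]{WatanabeAdd}) or in the integral version over general bases \cite{Chen}.\footnote{To stay within the de Rham setting, where bundles and framings are also smooth in the base direction, apply the usual smooth approximation to $h_B$, $G$ and the homotopy in Theorem \ref{smooth_thm}.}

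\begin{proof}[Proof of Theorem \ref{main_thm} from Theorem \ref{smooth_thm}]
Let $K$ be any characteristic class. Applying \eqref{natural_eqn} to the two homotopic inclusions $B'\to B'\times[0,1]$ shows that homotopic framings have the same class. Hence $K(\pi',F')=K(\pi',G^*F'')=h_B^*K(\pi'',F'')$.
\end{proof}

\subsection{Outline of the argument}

The existence of $\tilde h$ says that $h$ takes short secants of nearly equal direction to secants of nearly equal direction. It gives no bound on their lengths. None is needed, because a positive combination of vectors in a narrow cone is a nonzero vector in the same cone.

We use this twice. In Section \ref{end_sec} we write a long secant as a sum of short ones, and conclude that $h$ is affine near infinity. In Section \ref{smooth_sec} we write a directional derivative of the mollification of $h$ as a positive average of short secants of $h$, and conclude that the mollification is a diffeomorphism. In Section \ref{compare_sec} we remove the affine map at infinity by an isotopy and join the framings by a straight line, which finishes the proof. Section \ref{rmk_sec} is a supplement on bundles that are not given a smooth structure.

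\begin{rmk}
Chen's proof, which is related to \cite{KT}, rebuilds the classes with \v Cech cochains on a singular subspace of a power of $\CC(\pi)$, estimates the covering dimension of the singularities, and compares the outcome with the de Rham definition. Lin and Xie \cite[Theorem 1.4]{LinXie} construct configuration space integrals for framed topological $D^4$-bundles. As noted in \cite{Chen}, their work gives another route to Theorem \ref{main_thm} for spheres. It concerns a weaker structure than ours and does not follow from Theorem \ref{smooth_thm}. Both arguments extend the invariant to a larger category, whereas we improve the map.

Producing diffeomorphisms by mollification goes back to Shikata \cite{Shikata} and Karcher \cite{Karcher}. Our scheme (embed, mollify, project, and count the sheets of a covering) is closest to that of Kondo and Tanaka \cite{KondoTanaka}. These works treat Lipschitz maps, and $h$ need not be Lipschitz: it may look locally like $x\mapsto-2x\log|x|$ \cite[Example 6.3]{Chen}. We get around this in \eqref{fold_eqn} by the standard device of folding an integral across a hyperplane. Convexity of cone conditions on secants is familiar from the theory of $\delta$-monotone maps \cite{Kovalev}. The use of parallelograms in Lemma \ref{affine_lmm} is adapted from Gundlach's proof of \cite[Lemma 6.6]{Chen}.
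\end{rmk}

\subsection{Notation and two elementary facts}

In a Euclidean space we identify the ray $[v]$ with $v/|v|$ and call it the \emph{direction} of $v$. Limits are limits of nets, since the base need not be first countable. The first fact is the usual description of the topology of the blow-up.

\begin{fact}\label{blowup_fact}
Let $0\ne v_0\in T^v_{x_0}\rE$, and let $j$ be a smooth map from a neighborhood of $x_0$ to a Euclidean space that is an embedding on each fiber. Pairs $(x,y)$ of distinct points in a common fiber converge to $[v_0]$ in $\CC(\pi)$ if and only if $x,y\to x_0$ and $[j(y)-j(x)]\to[dj(v_0)]$.
\end{fact}

\begin{fact}\label{cone_fact}
Let $w$ be a unit vector and $0<\delta<\pi/2$. The set of nonzero vectors at angle less than $\delta$ from $w$ is closed under positive linear combinations, and under integrals with respect to nonzero positive measures.
\end{fact}

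Indeed, this set is defined by $\langle v,w\rangle>|v|\cos\delta$, so the triangle inequality applies.

\section{Information from the framings near infinity}\label{end_sec}

Replacing $\pi''$ by its pullback along $h_B$, we assume from now on that $B'=B''=B$ and $h_B=\id$. The relations $f''_\pm\tilde h=hf'_\pm$ show that $\tilde h=(h,h)$ on pairs of distinct points of $\rE'$, and that $\tilde h$ restricts to a map $Sh:ST^v\rE'\to ST^v\rE''$ covering $h$. So, for all $[v]\in ST^v\rE'$,
\begin{gather}
(x,y)\to[v]\quad\Longrightarrow\quad(h(x),h(y))\to Sh[v],\label{secant_eqn}\\
F''(Sh[v])=h_S[F'v].\label{frame_eqn}
\end{gather}
We will use nothing else about $\tilde h$.

By paracompactness there is a continuous $r:B\to\R^{>0}$ so large that $F'=d\phi'$ on $\Omega:=\{|\phi'|>r\circ\pi'\}$, that $F''=d\phi''$ on $h(\Omega)$, and that $\phi'$ identifies the fiber of $\Omega$ over $b$ with $D_b=\{z\in\R^d:|z|>r(b)\}$.

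\begin{lmm}\label{affine_lmm}
There are a matrix $A$ with $\det A>0$ and continuous maps $\lambda:B\to\R^{>0}$ and $c:B\to\R^d$ such that $h_S[v]=[Av]$ for all $v\neq0$, and
\[
\phi''h=\lambda A\phi'+c\qquad\text{on }\Omega.
\]
\end{lmm}

\begin{proof}
Fix $b$ and put $k=\phi''h(\phi')^{-1}:D_b\to\R^d$. We claim that
\begin{equation}\label{exact_eqn}
[k(y)-k(x)]=h_S[y-x]
\end{equation}
whenever $x\ne y$ and the segment from $x$ to $y$ lies in $D_b$. Fix $0<\delta<\pi/2$ and cut the segment into $n$ equal pieces. For large $n$, the increment of $k$ along every piece is at angle less than $\delta$ from $h_S[y-x]$. Otherwise a sequence of offending pieces would shrink to a point of the segment, contradicting \eqref{secant_eqn} and \eqref{frame_eqn}. Add the increments using Fact \ref{cone_fact} and let $\delta\to0$. This proves \eqref{exact_eqn}.

Exchanging $x$ and $y$ shows that $h_S$ commutes with the antipodal map. Since $h_S$ is injective, $h_S[u]$ and $h_S[v]$ are linearly independent whenever $u$ and $v$ are. For small independent $u,v$, the vector
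\[
k(x+u+v)-k(x+u)-k(x+v)+k(x)
\]
is by \eqref{exact_eqn} a multiple both of $h_S[u]$ and of $h_S[v]$, so it is zero. As $d\ge2$, it is zero for all small $u,v$ by continuity. Thus the continuous map $u\mapsto k(x+u)-k(x)$ is additive, hence linear, near $0$. So $k$ is locally affine. Since $D_b$ is connected, $k(z)=L(b)z+c(b)$.

The maps $L$ and $c$ are continuous, being determined locally in $b$ by the values of $k$ at $d+1$ fixed points. By \eqref{exact_eqn}, every $L(b)$ is invertible and induces $h_S$ on rays. A linear map that fixes every ray is a positive scalar, so $L(b)=\lambda(b)A$ for a single matrix $A$. Finally, $\det A>0$ because $h$ preserves orientation.
\end{proof}

\section{Smoothing the homeomorphism}\label{smooth_sec}

This section does not involve the framings. We use only that $h$ is a fiberwise homeomorphism preserving the sections, that \eqref{secant_eqn} holds, and that $h$ is smooth with invertible differential on $\Omega$.

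\subsection{Defining the mollification}

Embed $M$ in some $\R^N$, and let $q$ be a smooth retraction of an open neighborhood onto $M$. Let $\rho\ge0$ be a smooth function on $\R^N$ of integral $1$, supported in the unit ball, such that $\rho(y)$ is a non-increasing function of $|y|$. Put $\rho_\ep(y)=\ep^{-N}\rho(y/\ep)$.

Choose a partition of unity $\{\mu_i\}$ on $B$ with locally finite supports, such that both bundles are trivial over a neighborhood $B_i$ of $\supp\mu_i$. Let $\alpha_i:E'|_{B_i}\to M$ and $\beta_i:E''|_{B_i}\to M$ be the fiber coordinates. Then
\[
j=(\mu_i\beta_i)_i:E''\longrightarrow\bigoplus_i\R^N
\]
embeds each fiber. Locally over $B$ only finitely many summands occur, so all our computations take place in finite dimensions. For $z$ close to $j(E''_b)$, let $p_b(z)\in E''_b$ be the point whose image is nearest to $z$. By the tubular neighborhood theorem, $p$ is defined and smooth for $z$ within a distance of $j(E''_b)$ that is locally uniform in $b$. It satisfies $p\circ j=\id$.

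Finally, choose a smooth $\chi:E'\to[0,1]$ that is $0$ near $s'_\infty$ and $1$ on a neighborhood of $\rE'-\Omega$. A cutoff function of $|\phi'|/r$ will do.

\begin{dfn}
Put $H_{i,b}=j\circ h\circ(\alpha_i|_{E'_b})^{-1}\circ q$. For $x\in E'_b$ and small $\ep>0$, define
\begin{align*}
u_\ep(x)&=\sum_i\mu_i(b)\,(H_{i,b}*\rho_\ep)(\alpha_i(x)),\\
g_\ep(x)&=p_b\big(\chi(x)\,u_\ep(x)+(1-\chi(x))\,jh(x)\big).
\end{align*}
Set $u_0=jh$ and $g_0=h$.
\end{dfn}

The map $u_\ep(x)$ is continuous in $(x,\ep)$, including at $\ep=0$. Hence $g_\ep$ is defined for all small $\ep$, locally uniformly in $b$, and is also continuous in $(x,\ep)$. It equals $h$ where $\chi=0$. For $\ep>0$ it is smooth on $\rE'$, with derivatives continuous in $(x,\ep)$.

\subsection{The mollification is a diffeomorphism}

\begin{lmm}\label{key_lmm}
Let $0\ne v_0\in T^v_{x_0}\rE'$. As $v\to v_0$ in $T^v\rE'$ and $\ep\to0^+$, the vector $dg_\ep(v)$ is eventually nonzero, and $[dg_\ep(v)]\to Sh[v_0]$.
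\end{lmm}

\begin{proof}
Let $v$ be based at $x\in E'_b$. We need to consider only the finitely many $i$ with $\pi'(x_0)\in\supp\mu_i$.

If $x_0\in\Omega$, then $h$ is smooth near $x_0$, so $du_\ep(v)\to d(jh)(v_0)$. The term $d\chi(v)\,(u_\ep-jh)(x)$ tends to $0$. Hence $dg_\ep(v)\to dh(v_0)$, which is nonzero and spans $Sh[v_0]$.

Now let $x_0\notin\Omega$, so that $\chi=1$ near $x_0$. Write $Sh[v_0]=[v_0'']$. Fix $i$, and abbreviate $H=H_{i,b}$, $z=\alpha_i(x)$ and $w=d\alpha_i(v)$. Let $y\mapsto y^*$ be the reflection of $\R^N$ in $w^\perp$. The function $\partial_w\rho_\ep$ is odd under this reflection, and is $\le0$ where $\langle y,w\rangle>0$. Therefore
\begin{equation}\label{fold_eqn}
\begin{split}
\partial_w(H*\rho_\ep)(z)&=-\int\partial_w\rho_\ep(y)\,H(z+y)\,dy\\
&=\int_{\langle y,w\rangle>0,\ |y|\le\ep}|\partial_w\rho_\ep(y)|\,\big(H(z+y)-H(z+y^*)\big)\,dy,
\end{split}
\end{equation}
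and the weight in the last integral is not identically zero.

For $y$ in the domain of that integral, $y-y^*=sw$ with $s>0$. Uniformly in such $y$,
\[
\frac{q(z+y)-q(z+y^*)}{s}=\int_0^1dq_{z+y^*+tsw}(w)\,dt\longrightarrow d\alpha_i(v_0)\ne0,
\]
because $dq$ is the identity on $TM$. So the points of $E'_b$ with coordinates $q(z+y^*)$ and $q(z+y)$ are eventually distinct, and by Fact \ref{blowup_fact} this pair converges to $[v_0]$. By \eqref{secant_eqn} its image under $h$ converges to $[v_0'']$. That is, $H(z+y)-H(z+y^*)$ is eventually nonzero and its direction tends to $[dj(v''_0)]$, uniformly in $y$.

Apply Fact \ref{cone_fact} to the integral \eqref{fold_eqn}, and then to the sum over $i$. It shows that $du_\ep(v)$ is eventually nonzero and that its direction tends to $[dj(v''_0)]$. Since $u_\ep(x)\to jh(x_0)$ and $dp\circ dj=\id$, we obtain
\[
\frac{dg_\ep(v)}{|du_\ep(v)|}=dp\Big(\frac{du_\ep(v)}{|du_\ep(v)|}\Big)\longrightarrow\frac{v_0''}{|dj(v_0'')|}.\qedhere
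\]
\end{proof}

\begin{prp}\label{diffeo_prp}
Let $O\subset ST^v\rE'\times_BST^v\rE''$ be an open set containing the graph of $Sh$. There is a continuous $\ep_0:B\to\R^{>0}$ such that, whenever $0<\ep\le\ep_0(b)$, the map $g_\ep$ is a diffeomorphism $\rE'_b\to\rE''_b$ and $([v],[dg_\ep(v)])\in O$ for all nonzero $v\in T\rE'_b$.
\end{prp}

\begin{proof}
Consider the condition that $dg_\ep(v)\ne0$ and $([v],[dg_\ep(v)])\in O$. It holds outside $\supp\chi$, where $g_\ep=h$. The set of rays based in $\supp\chi$ is closed in $ST^vE'$, which is a bundle over $B$ with compact fibers, and none of them is based in $s'_\infty$. By Lemma \ref{key_lmm} and compactness, $B$ is therefore covered by open sets $W$ over which the condition holds for all $v\neq0$ and all $\ep$ up to some $\ep_W>0$. Let $\ep_0$ be the average of the constants $\ep_W$ with respect to a subordinate partition of unity.

For $0<\ep\le\ep_0(b)$, the map $g_\ep:\rE'_b\to\rE''_b$ is thus a local diffeomorphism. It agrees with the homeomorphism $h$ outside the compact set $C=E'_b\cap\supp\chi$. So it is proper, and hence a covering of the connected manifold $\rE''_b$. A point outside the compact set $g_\ep(C)$ has at most one preimage, since $h$ is injective. So the covering has one sheet.
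\end{proof}

\section{Comparing the two framings}\label{compare_sec}

\begin{proof}[Proof of Theorem \ref{smooth_thm}]
Take $A,\lambda,c$ from Lemma \ref{affine_lmm}. By \eqref{frame_eqn}, the open set
\[
O=\big\{([v],[w]):\langle AF'v,F''w\rangle>0\big\}
\]
contains the graph of $Sh$. Apply Proposition \ref{diffeo_prp}, and let $g$ be $g_{\ep_0(b)}$ on the fiber over $b$. Then $g:\rE'\to\rE''$ is a smooth fiberwise diffeomorphism, it equals $h$ near $s'_\infty$, and
\begin{equation}\label{acute_eqn}
\langle AF'v,(g^*F'')v\rangle>0\qquad\text{for all }v\ne0.
\end{equation}

Choose a smooth path $A_t$, $t\in[0,1]$, of invertible matrices from $I$ to $A$, and put
\[
L_t=\lambda^tA_t,\qquad a_t(z)=L_tz+tc.
\]
Then $a_0=\id$, and $\phi''g=a_1\phi'$ near $s'_\infty$. Transport the time-dependent affine vector field $\dot a_t\circ a_t^{-1}$ to $\Omega$ by $\phi'$, multiply it by $1-\chi$, and extend it by zero to a vertical vector field on $\rE'$. It grows at most linearly in $|\phi'|$, so its flow $\psi_t$ exists for all $t\in[0,1]$. Trajectories through points with $|\phi'|$ large, locally uniformly in $b$, stay in the region $\chi=0$. Hence, on one neighborhood of $s'_\infty$ and for all $t$,
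\begin{equation}\label{flow_eqn}
\phi'\psi_t^{-1}=a_t^{-1}\phi'.
\end{equation}
So $G=g\psi_1^{-1}$ satisfies $\phi''G=\phi'$ near $s'_\infty$, and it extends over $s'_\infty$ to a smooth bundle map.

Now follow the two paths
\[
(\psi_t^{-1})^*(L_tF')\qquad\text{and}\qquad(\psi_1^{-1})^*\big((1-t)L_1F'+t\,g^*F''\big),\qquad t\in[0,1].
\]
Together they lead from $F'$ to $G^*F''$. Each term is invertible on every vertical tangent space. For the second path this follows by pairing the expression in parentheses, evaluated at $v$, with $AF'v$, and using \eqref{acute_eqn} and $L_1=\lambda A$. Near $s'_\infty$ we have $F'=d\phi'$ and $g^*F''=L_1\,d\phi'$, so by \eqref{flow_eqn} each term equals $d\phi'$ there. Thus the two paths form a homotopy of framings.
\end{proof}

\section{Some remarks on almost differentiable bundles}\label{rmk_sec}

A smooth bundle map $G$ satisfies the hypotheses of Theorem \ref{main_thm} with $F'=G^*F''$ and $h_S=\id$. By Theorem \ref{smooth_thm}, those hypotheses are therefore equivalent, up to homotopy of $F'$, to the existence of a smooth bundle map that preserves the framings.

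Chen also gives an extended form of Theorem \ref{main_thm} \cite[Theorem 6.2]{Chen}, which we now recover. An \emph{almost differentiable $(M,\infty)$-bundle} is defined like a smooth one, including the trivialization near $s_\infty$, except for the regularity of its transition maps. These need only be continuous families of homeomorphisms of $M$ that lift to continuous families of homeomorphisms of the blow-up of $M\times M$ along the diagonal. Isomorphisms have the same local form. A \emph{smoothing} is a compatible atlas with smooth transition maps.

\begin{lmm}\label{variable_lmm}
Suppose that the map $h$ of Section \ref{smooth_sec} is an isomorphism of almost differentiable bundles. If $\ep:B\to\R$ is continuous and $0\le\ep\le\ep_0$, then $g=g_{\ep(b)}$ is also such an isomorphism.
\end{lmm}

\begin{proof}
Near $s'_\infty$ we have $g=h$. On each fiber $g$ is either $h$ or a diffeomorphism, so it lifts to a homeomorphism of the blow-up. Continuity of the total lift is in question only at a ray $[v_0]\in ST^v\rE'$ over a zero of $\ep$, approached through fibers with $\ep>0$. For approaching rays it is Lemma \ref{key_lmm}. For approaching pairs, write in charts
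\[
g(y)-g(x)=\int_0^1dg_{x+t(y-x)}(y-x)\,dt
\]
and apply Lemma \ref{key_lmm} and Fact \ref{cone_fact}. The inverses of $g$ and of its lift are continuous because the fibers are compact Hausdorff.
\end{proof}

\begin{prp}\label{exist_prp}
Every almost differentiable $(M,\infty)$-bundle $E\to B$ has a smoothing.
\end{prp}

\begin{proof}
By paracompactness there are a countable trivializing open cover $\{B_n\}$ and closed sets $C_n\subset B_n$ whose interiors cover $B$. Suppose $\sigma$ is a smoothing over an open neighborhood $W$ of $C=C_1\cup\dots\cup C_{n-1}$, and let $\tau$ be the product smoothing over $B_n$. Choose a continuous $\theta:B\to[0,1]$ that is positive on $C\cap C_n$ and supported in $W\cap B_n$.

Over the paracompact space $\supp\theta$, apply Lemma \ref{variable_lmm} to $\id:(E,\sigma)\to(E,\tau)$ with $\ep=\theta\ep_0$. Extending by the identity gives an automorphism $g$ of $E$ with $g^*\tau=\sigma$ over $P=\{\theta>0\}$. The disjoint closed sets $C-P$ and $C_n-P$ have disjoint open neighborhoods $W_1\subset W$ and $W_2\subset B_n$. So $\sigma$ over $W_1\cup P$ and $g^*\tau$ over $W_2\cup P$ glue to a smoothing near $C\cup C_n$ that agrees with $\sigma$ near $C$. By induction we get smoothings that stabilize over the interior of each $C_n$.
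\end{proof}

In \cite{Chen}, a framing of an almost differentiable bundle is a trivialization of $ST^v\rE$ that is standard near $s_\infty$ and is induced at each point, in any chart, by a linear map. Given a smoothing, these linear maps are unique up to positive scalars. Normalizing them by a fiberwise volume form that is standard near $s_\infty$ gives a framing in our sense.

\begin{crl}
Every characteristic class of framed smooth $(M,\infty)$-bundles, in particular each of Kontsevich's, extends to framed almost differentiable $(M,\infty)$-bundles.
\end{crl}

\begin{proof}
Evaluate the class on a smoothing given by Proposition \ref{exist_prp}. For any two choices of smoothing and normalization, the identity map satisfies \eqref{secant_eqn} and \eqref{frame_eqn} with $h_S=\id$. By Sections \ref{end_sec}--\ref{compare_sec} the two values agree. The extension is natural because smoothings pull back.
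\end{proof}

\end{document}
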